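# Simplicial $N$-complexes and Hochschild homology at arbitrary roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Kassel and Wambst computed the homology of the Hochschild $N$-complex when the $q$-integer $[N]$ vanishes and $[1],\dots,[N-1]$ are invertible. We remove the invertibility hypothesis. For any simplicial module over a local ring in which $[N]=0$, we decompose every homology group of the $N$-complex into explicit functors of the normalized complex, with explicit multiplicities. This covers non-primitive roots of unity, cyclotomic integers, and $\mathbf Z/N$ for composite $N$.*

**Mathematics Subject Classification (2020):** 18G35, 18G31, 16E40, 13D02, 05A30

**Key Words:** *$N$-complex, Hochschild homology, simplicial module, $q$-divided powers*

&nbsp;

Let $k$ be a commutative ring, $q\in k$, $N\ge2$, and let $C$ be a simplicial $k$-module with faces $d_i$. Put $[n]=1+q+\dots+q^{n-1}$ and
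$$d=\sum_{i=0}^n q^id_i:C_n\to C_{n-1}.\tag{0.1}$$
Under the hypothesis

(H$_0$) $[N]=0$ in $k$,

one has $d^N=0$, whence groups ${}_pH_n(C)=\operatorname{Ker}d^p/\operatorname{Im}d^{N-p}$ for $0<p<N$. When $C_n=A^{\otimes(n+1)}$ is the Hochschild module of a unital algebra, these are the groups ${}_pHH_n(A)$ of Kassel and Wambst. Theorem 1 of [KW] computes them under the stronger hypothesis

(H$_1$) $[N]=0$, and $[1],\dots,[N-1]$ are invertible.

It states that ${}_pHH_n(A)\cong HH_j(A)$, where
$$j=\begin{cases}2(n+1-p)/N&\text{if } n+1\equiv p \bmod N,\\ (2n+2-N)/N&\text{if } n+1\equiv 0\bmod N,\end{cases}\tag{0.2}$$
and that the other groups vanish. Hypothesis (H$_1$) excludes non-primitive roots of unity. For composite $N$ it also excludes $q=1$ in $\mathbf Z/N$ and the primitive root $q=\zeta_N$ in $\mathbf Z[\zeta_N]$. Our purpose is to compute ${}_pH_n(C)$ under (H$_0$) alone.

Since homology commutes with localization, we take $k$ local. The integers $j>1$ for which the cyclotomic value $\Phi_j(q)$ is not a unit then form a chain $\ell_1\mid\ell_2\mid\cdots$. Set
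$$\ell_0=1,\qquad \nu_i=\ell_{i+1}/\ell_i,\qquad \pi_i=\Phi_{\ell_{i+1}}(q).$$
Let $a$ be the least integer with $\pi_0\cdots\pi_a=0$, and put $L=\ell_{a+1}$. Then $L$ divides $N$, and $d^L=0$. Hypothesis (H$_1$) means that $a=0$ and $L=N$.

Everything reduces to the diagrams
$$C_{n+L-p}\xrightarrow{\ d^{L-p}\ }C_n\xrightarrow{\ d^p\ }C_{n-p}\qquad(0<p<L).\tag{0.3}$$
If $N=L$, the group ${}_pH_n(C)$ is the homology of (0.3). If $N>L$, the kernel of the second map is ${}_pH_n(C)$, the cokernel of the first is ${}_{N-L+p}H_n(C)$, and ${}_rH_n(C)=C_n$ for $L\le r\le N-L$.

Write $p=\sum_{i=0}^ap_i\ell_i$ with $0\le p_i<\nu_i$. In §3 we construct from these digits the *blocks* $B(\mathbf m,v)$, which are diagrams of three complexes of free modules. Up to shift there are finitely many blocks, and each of their complexes has total rank at most $2^{a+1}$. We write $\{B,X\}$ for the chain maps from $B$ to $X[1]$. The scalars $\lambda_c$ and the multiplicities $\mu_c(j,n)$ are given by the closed formulas (3.2) and (3.3).

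**Theorem 1.—** *Let $k$ be a local ring satisfying (H$_0$), and let $C$ be a simplicial $k$-module with normalized complex $(X,\partial)$. For $n\ge0$ and $0<p<L$, the diagram (0.3) is isomorphic, naturally in $C$, to the direct sum of:*

*(a) the diagrams $\{B(\mathbf m,v),X\}$, for all $v\ge0$ and all admissible $\mathbf m=(m_0,\dots,m_a)$ such that*
$$n+1=vL+\sum_{i=0}^a\ell_i\bigl(\lfloor m_i/2\rfloor+(1-\overline{m_i})\,p_i\bigr);\tag{0.4}$$

*(b) for each carry word $c$ and each $j\ge0$, $\mu_c(j,n)$ copies of*
$$0\to X_j\xrightarrow{\lambda_c}X_j\quad\text{if }c_a=0,\qquad X_j\xrightarrow{\lambda_c}X_j\to0\quad\text{if }c_a=1;$$

*(c) a diagram whose middle term is zero.*

*In particular, if $N=L$,*
$${}_pH_n(C)\cong\bigoplus_{\mathbf m,v}H\{B(\mathbf m,v),X\}\ \oplus\bigoplus_{j,\ c_a=0}\operatorname{Ker}(\lambda_c|X_j)^{\mu_c(j,n)}\ \oplus\bigoplus_{j,\ c_a=1}(X_j/\lambda_cX_j)^{\mu_c(j,n)}.$$

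For the Hochschild module one has $X_j=A\otimes(A/k1)^{\otimes j}$. Over a non-local ring the theorem describes all localizations of ${}_pH_n(C)$; we do not claim that the decompositions glue. For $q=1$ no gluing is needed, because $\mathbf Z/N$ is a product of local rings.

When only the top digit of $p$ is non-zero, the answer keeps the shape of (0.2). This is automatic if $a=0$, in particular over a field.

**Corollary 2.—** *Suppose that $\ell_a$ divides $p$. Part (a) is zero unless $n+1\equiv0$ or $p \bmod L$. In these two cases it is*
$$X_{j+1}\xrightarrow{\ [L-p]!\,\partial\ }X_j\xrightarrow{\ [p]!\,\partial\ }X_{j-1},$$
*where $j$ is given by (0.2) with $L$ in place of $N$. Part (b) involves two scalars only, $[p]!$ for $c_a=0$ and $[L-p]!$ for $c_a=1$. Their multiplicities $\mu_0,\mu_1$ are given by*
$$(1+x)\sum_{j,n}\mu_0(j,n)x^jz^{n+1}=\frac{z^p-z^L}{(1-z-xz)(1-z^L)}-\frac{z^p+xz^L}{1-x^2z^L},$$
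$$(1+x)\sum_{j,n}\mu_1(j,n)x^jz^{n+1}=\frac{1-z^p}{(1-z-xz)(1-z^L)}-\frac{1+xz^p}{1-x^2z^L}.$$

Under (H$_1$) both scalars are units, and we recover the theorem of [KW]. Outside (H$_1$), no answer in terms of $HH_*(A)$ alone can exist.

**Corollary 3.—** *If (H$_0$) holds and (H$_1$) fails, then ${}_1HH_*(k)$ and ${}_1HH_*(M_2(k))$ are not isomorphic, although the two algebras have the same Hochschild homology.*

The proof of Theorem 1 rests on the observation that the Dold–Kan correspondence represents $(C,d)$ by a free resolution of $k$ over the $q$-divided power algebra. We replace this resolution by the minimal one, which has one factor for each digit. We then simplify it digit by digit, keeping track of the contractible summands, since these contribute to ${}_pH_n(C)$.

Groups of this kind go back to Mayer [May] and Spanier [Spa] for $q=1$ and $N$ prime, and to Kapranov [Kap] for roots of unity. The strongest earlier computation we know is Theorem 4 of Dubois-Violette [Dub], which treats all simplicial and cosimplicial modules under (H$_1$). Under (H$_0$) he constructs comparison maps with ordinary homology. The case $a=0$ of Theorem 1 is close to his result, applied with $L$ in place of $N$; the main novelty is the case $a\ge1$.

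Several ingredients are borrowed. The divisibility of $d^r$ by $[r]!$ appears in [Kap] and [Dub]. The description of $q$-divided powers by carries is in Nagpal and Snowden [NS], and the homology of that algebra was studied by Markaryan [Mar] and Callegaro [Cal] in connection with braid groups. The resolution of §2 is Tate's [Tat]. The complexes of §4 are modelled on Eisenbud's matrix factorizations [Eis], and Lemma 1.4 is the usual cancellation lemma of algebraic Morse theory [Skö].

**Conventions and Notation.** The ring $k$ is local, with maximal ideal $\mathfrak m$, and satisfies (H$_0$). Let $o$ be the order of $q$ in $k/\mathfrak m$. In residue characteristic $\varpi>0$, the numbers $\ell_1,\ell_2,\dots$ are the integers $o\varpi^r>1$. In residue characteristic zero the chain stops at $\ell_1=o$, and $a=0$. Up to a unit, $[n]$ is the product of the $\pi_i$ such that $\ell_{i+1}\mid n$.

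We put $s_i=\lfloor p/\ell_i\rfloor$ and $L_i=L/\ell_i$, and denote by $\bar m\in\{0,1\}$ the parity of $m$. Complexes have a homological *degree*, with $K[1]_j=K_{j-1}$, and often a second grading called *weight*. The cone of $K\to K'$ is $K'\oplus K[1]$. The *disk* on a graded object $V$ is $V\oplus V[-1]$, with the identity as differential. Odd operators obey the Koszul sign rule.

## 1. Simplicial modules and divided powers

**1.1. The Algebra $\Gamma$.** Let $\Gamma$ be the $k$-algebra with basis $\gamma_n$ of weight $n\ge0$ and product $\gamma_r\gamma_s=\binom{r+s}{r}_q\gamma_{r+s}$. The binomial coefficient equals $\prod_{j>1}\Phi_j(q)^{\epsilon_j}$, where $\epsilon_j=\lfloor (r+s)/j\rfloor-\lfloor r/j\rfloor-\lfloor s/j\rfloor$.

Multiply $\gamma_n$ by the unit $\prod\Phi_j(q)^{\lfloor n/j\rfloor}$, the product being over the $j>1$ outside the chain $(\ell_i)$. Only the factors $\pi_i$ then remain in the structure constants. If $y_i$ is the rescaled $\gamma_{\ell_i}$, we obtain $y_0=\gamma_1$ and
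$$\Gamma=k[y_0,y_1,\dots]/(y_i^{\nu_i}-\pi_iy_{i+1}).$$
The monomials in which each $y_i$ has exponent $<\nu_i$ form a basis. In residue characteristic zero there are only two generators, and the exponent of $y_1$ is unrestricted.

Let $\Gamma_i$ be the subalgebra generated by the $y_j$ with $j\ge i$. For $0\le i\le a+1$ put $U_i=\Gamma_i/(y_j:j>a)$. Thus $U_{a+1}=k$, and $U_0$ has one basis monomial in each weight $0,\dots,L-1$.

**1.2. The Complex $P$.** For $w\ge0$, let $P_w$ be the augmented normalized chain complex of the simplex with vertices $0,\dots,w-1$. Its basis consists of the words of length $w$ in the letters $0,1$, the degree being the number of letters $1$. We have $P_0=k$, and $P_w$ is exact for $w>0$.

For an $r$-element subset $I\subset\{0,\dots,w+r-1\}$, let $\iota_I:P_w\to P_{w+r}$ be the iterated coface that inserts zeros at the positions $I$. On $P=\bigoplus_wP_w$ put
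$$\gamma_r=\sum_{|I|=r}q^{\sum_{i\in I}i-\binom r2}\,\iota_I.$$

**1.3. Lemma.—** *These operators make $P$ a graded free resolution of $k$ over $\Gamma$. The generators in degree $j$ have weight series $(z/(1-z))^j$. Moreover $C_n\cong\{P_{n+1},X\}$ naturally, with $d$ induced by $\gamma_1$.*

*Proof.—* Consider the coefficient of $\iota_J$ in $\gamma_1\gamma_r$. If the last zero inserted has $t$ elements of $J$ to its left, the exponent of $q$ is $\sum_{j\in J}j-\binom{r+1}2+t$. Summing over $t$ gives $\gamma_1\gamma_r=[r+1]\gamma_{r+1}$. Hence $\gamma_1^r=[r]!\,\gamma_r$ over $\mathbf Z[q]$. The relations of $\Gamma$ follow over this domain, and therefore over $k$.

If a word $u$ does not begin with $0$, then $\gamma_ru$ is the word $0^ru$ plus words with fewer initial zeros. These words $u$ therefore form a $\Gamma$-basis, which has the stated weight series.

By the Yoneda lemma and the Dold–Kan equivalence [Dol], $C_n$ is the module of chain maps from the normalized complex of the $n$-simplex to $X$, and faces are induced by cofaces. Since $X[1]_0=0$, this module is $\{P_{n+1},X\}$. ∎

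In particular $d^L=0$, because $[L]!=0$.

**1.4. Lemma.—** *Let $(T,D)$ be a complex in an abelian category, with $T=T_0\oplus V\oplus V'$ as a graded object. Suppose that the component $\psi:V\to V'$ of $D$ is an isomorphism. Then $T$ is the direct sum of the disk on $V$ and of $T_0$, the latter with differential*
$$D_{T_0\to T_0}-D_{V\to T_0}\,\psi^{-1}D_{T_0\to V'}.$$

*Proof.—* We have $T=T_0\oplus V\oplus DV$. The subcomplex $V\oplus DV$ is a disk and is degreewise split, so it is a direct summand. Eliminating $V'$ in the quotient gives the formula. ∎

We say that $V$ has been *cancelled* against $V'$, and call the second term the *correction*.

## 2. Resolutions

**2.1. Definitions.** Let $\varepsilon_j$ be an exterior variable of degree $1$ and weight $\ell_j$, and let $\varepsilon_j^*$ be the derivation with respect to it. Let $k\langle\tau_j\rangle$ have basis $\tau_j^{(e)}$ ($e\ge0$), of degree $2e$ and weight $e\ell_{j+1}$. Define $\theta_j\tau_j^{(e)}=\tau_j^{(e-1)}$, with $\tau_j^{(-1)}=0$. Put
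$$F_i=\Gamma_i\otimes\bigotimes_{j\ge i}\bigl(\Lambda(\varepsilon_j)\otimes k\langle\tau_j\rangle\bigr),$$
$$\delta_i=y_i\varepsilon_i^*+y_i^{\nu_i-1}\varepsilon_i\theta_i-\pi_i\varepsilon_{i+1}\theta_i+\delta_{i+1}.\tag{2.1}$$
In residue characteristic zero, $F_1$ is the Koszul complex $k[y_1]\otimes\Lambda(\varepsilon_1)$. In all cases
$$\delta_i^2=\sum_{j\ge i}(y_j^{\nu_j}-\pi_jy_{j+1})\theta_j=0,\qquad \delta_i\varepsilon_i+\varepsilon_i\delta_i=y_i.$$
Keeping only the variables of index $\le a$, and setting the others to zero, we obtain complexes $\bar F_i$ over $U_i$. In particular $\bar F_{a+1}=k$.

**2.2. Lemma.—** *$F_i$ is the minimal graded free resolution of $k$ over $\Gamma_i$.*

*Proof.—* As a module, $F_i$ is the sum of the $y_i^j\tau_i^{(e)}F_{i+1}$ and the $y_i^j\varepsilon_i\tau_i^{(e)}F_{i+1}$, for $0\le j<\nu_i$ and $e\ge0$. Cancel $y_i^{j-1}\varepsilon_i\tau_i^{(e)}$ against $y_i^j\tau_i^{(e)}$ for $0<j<\nu_i$. Cancel also $\tau_i^{(e+1)}$ against $y_i^{\nu_i-1}\varepsilon_i\tau_i^{(e)}$. What remains is the subcomplex $F_{i+1}$.

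Iterating shows that $F_i$ is exact in each positive weight. Its differential vanishes modulo $\mathfrak m$ and the $y_j$, so it is minimal. ∎

**2.3. Proposition.—** *As a complex of graded $k[y_0]$-modules, $P$ is the direct sum of $\bar F_0$ and of disks on shifted copies of $U_0$.*

*Proof.—* By Lemmas 1.3 and 2.2 and the graded Nakayama lemma, $P$ is the sum of $F_0$ and of disks on free $\Gamma$-modules.

The product of $y_0$ with a monomial of weight $\equiv-1\bmod L$ is divisible by $\pi_0\cdots\pi_a=0$. Hence
$$\Gamma=U_0\otimes\Gamma_{a+1},\qquad F_0=\bar F_0\otimes F_{a+1}$$
as graded $k[y_0]$-modules, with $y_0$ acting on the first factor. The differential of $F_0$ is that of the tensor product, plus terms which raise the weight of the second factor.

By Lemma 2.2 we may write $F_{a+1}=k\oplus V\oplus\delta_{a+1}V$, with $V$ free over $k$ and of positive weight. The component $\bar F_0\otimes V\to\bar F_0\otimes\delta_{a+1}V$ is triangular with invertible diagonal, so we can cancel it. No term lowers the weight of the second factor, so the correction is zero and $\bar F_0$ remains. ∎

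## 3. The blocks $B(\mathbf m,v)$

**3.1. Triples.** A *triple* is a diagram $E=(E^-\to E^0\to E^+)$ of $k$-modules, with no condition on the composite. Tensor products are taken termwise. For $0\le i\le a$ and $c\in\{0,1\}$ put
$$E_i^c=\Bigl(k\xrightarrow{\ \pi_i^{\,s_{i+1}+c}\ }k\xrightarrow{\ \pi_i^{\,L_{i+1}-s_{i+1}-c}\ }k\Bigr).$$
We denote by $\kappa$ both morphisms
$$(1,\pi_i,1):E_i^0\to E_i^1,\qquad(\pi_i,1,\pi_i):E_i^1\to E_i^0.$$
Thus $\kappa^2=\pi_i$.

**3.2. Towers.** A *tower* $Y$ is a sequence of chain maps $\phi_t:Y_t\to Y_{t-1}$ between bounded complexes of triples, with $Y_t=0$ for $t<0$. The *initial tower* has $Y_0=(k\xrightarrow1k\xrightarrow1k)$ in degree $0$, and no other term.

The digit $p_i$ is *extreme* if it equals $0$ or $\nu_i-1$. An integer $m\ge-1$ is *admissible at level $i$* if it is even when $p_i=0$, and odd when $p_i=\nu_i-1$. There is no parity condition for other digits.

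For admissible $m$, put $K_t=0$ for $t<\bar m$ and $K_{\bar m}=\operatorname{Cone}(\phi_m)$. For $t>\bar m$ put
$$K_t=\begin{cases}\operatorname{Cone}(\phi_m)&\text{if $p_i$ is not extreme,}\\ \operatorname{Cone}(\phi_m\phi_{m+1})&\text{if $p_i$ is extreme.}\end{cases}$$
For $t>\bar m$ the map $K_t\to K_{t-1}$ is the identity, with one exception. If $p_i$ is extreme, $K_{\bar m+1}\to K_{\bar m}$ is induced by $\phi_{m+1}$ and the identity of $Y_{m-1}$. Tensoring these maps with $\kappa$ defines a new tower
$$(\mathcal R_{i,m}Y)_t=K_t\otimes E_i^{\bar t}.$$

**3.3. Blocks.** Call $\mathbf m$ *admissible* if each $m_i$ is admissible at level $i$. Apply $\mathcal R_{0,m_0},\dots,\mathcal R_{a,m_a}$ successively to the initial tower, and call the result $(Y,\phi)$. For $v\ge0$ put
$$B(\mathbf m,v)=\Bigl(\operatorname{Cone}(\phi_{2v})^-\to\operatorname{Cone}(\phi_{2v+1})^0[1]\to\operatorname{Cone}(\phi_{2v+2})^+[2]\Bigr)[\Delta],\tag{3.1}$$
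where $\Delta=2v-1+\sum_i(2\lfloor m_i/2\rfloor-1)$. The two arrows are the structure maps $Y_{2v}^-\to Y_{2v}^0$ and $Y_{2v+1}^0\to Y_{2v+1}^+$, extended by zero on the other summand of each cone.

Every tower constructed here satisfies $\phi_{t+2}=\phi_t$ for $t\ge3$. Up to shift there are therefore finitely many blocks. After the first step the ranks are at most $1$, and each later cone at most doubles them. This gives the bound $2^{a+1}$ of the introduction.

**3.4. Carry Words.** Let $c=(c_0,\dots,c_a)\in\{0,1\}^{a+1}$. Put $c_{-1}=0$ and $\sigma_i=p_i+c_{i-1}$, and set
$$(f_i,g_i)=(\sigma_i,\nu_i)\ \text{ if }c_i=0,\qquad(f_i,g_i)=(0,\sigma_i)\ \text{ if }c_i=1.$$
We call $c$ a *carry word* if $f_i<g_i$ for all $i$. For $0\le w<L$, the sequence of borrows in the subtraction $w-p$ is $c$ exactly when the $i$-th digit of $w$ lies in $[f_i,g_i)$ for all $i$.

In that case the interval $(w-p,w]$ contains $s_{i+1}+c_i$ multiples of $\ell_{i+1}$. So the triple
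$$(U_0)_{w-p}\xrightarrow{\ y_0^p\ }(U_0)_w\xrightarrow{\ y_0^{L-p}\ }(U_0)_{w-p+L}$$
depends only on $c$, and we denote it by $J_c$. It is $(k\xrightarrow{\lambda_c}k\to0)$ if $c_a=0$, and $(0\to k\xrightarrow{\lambda_c}k)$ if $c_a=1$, where
$$\lambda_c=\prod_{i<a}\pi_i^{\,s_{i+1}+c_i}\ \ (c_a=0),\qquad\lambda_c=\prod_{i<a}\pi_i^{\,L_{i+1}-s_{i+1}-c_i}\ \ (c_a=1).\tag{3.2}$$

Put $z_i=z^{\ell_i}$. Let $\chi_i=1$ if $(f_i,g_i)=(0,\nu_i)$, and otherwise let
$$\chi_i=\frac{z_i^{f_i}+xz_i^{g_i}}{1-x^2z_{i+1}}.$$
The multiplicities are defined by
$$(1+x)\sum_{j,n\ge0}\mu_c(j,n)\,x^jz^{n+1}=\frac{1-z}{(1-z-xz)(1-z^L)}\prod_{i=0}^a\frac{z_i^{f_i}-z_i^{g_i}}{1-z_i}\ -\ \prod_{i=0}^a\chi_i.\tag{3.3}$$
We shall see in §5.1 that they are non-negative integers.

## 4. Reduction of towers

**4.1. The Complexes $T_i(Y)$.** For $0\le i\le a+1$ and $c\in\{0,1\}$, consider the triple of $U_i$-modules
$$M_i^c=\Bigl(U_i\xrightarrow{\ y_i^{\,s_i+c}\ }U_i\xrightarrow{\ y_i^{\,L_i-s_i-c}\ }U_i\Bigr).$$
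We grade it by the weight of the first term, shifting the other two so that the arrows preserve weight. Denote by $\eta$ both $(1,y_i,1):M_i^0\to M_i^1$ and $(y_i,1,y_i):M_i^1\to M_i^0$. Thus $\eta^2=y_i$.

For a tower $Y$ put
$$T_i(Y)=\bigoplus_tY_t\otimes M_i^{\bar t}\otimes_{U_i}\bar F_i,\qquad D=\partial_Y+\phi\eta+\delta_i-\phi^2\varepsilon_i.$$
The $t$-th summand is shifted by $t$ in degree and by $\lceil t/2\rceil\ell_i$ in weight, and $\phi$ is regarded as odd. We have $D^2=0$, since $(\phi\eta)^2=\phi^2y_i$ and $\delta_i\varepsilon_i+\varepsilon_i\delta_i=y_i$.

**4.2. Proposition.—** *For $i\le a$, the complex $T_i(Y)$ is the direct sum of disks and of the complexes $T_{i+1}(\mathcal R_{i,m}Y)$, for $m$ admissible at level $i$. The summand of index $m$ is shifted by $2\lfloor m/2\rfloor-1$ in degree and by $(\lfloor m/2\rfloor-\bar mp_i)\ell_i$ in weight.*

**4.3. Proof of Proposition 4.2.—** We drop the index $i$ and use primes for level $i+1$. Put $r=p_i$ and $\rho=y^\nu=\pi y'$.

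*(a) The pieces.* For a given $m$, put $\sigma=r+\bar m$. The algebra $U$ is free over $U'$ on $1,y,\dots,y^{\nu-1}$. So $M^{\bar m}$ is a sum of triples indexed by $0\le j<\nu$, with outer terms $y^jU'$ and middle term $y^{(j+\sigma)\bmod\nu}U'$. The $j$-th triple is $E^c\otimes M'^{\,c}$, where the *carry* $c$ is $1$ if $j+\sigma\ge\nu$ and $0$ otherwise.

Accordingly $T(Y)$ is a sum of pieces $V_m^j\tau^{(e)}$ and $V_m^j\varepsilon\tau^{(e)}$. Each is a shifted copy of $Y_m\otimes E^c\otimes M'^{\,c}\otimes_{U'}\bar F'$. By (2.1),
$$D=\Xi+y\varepsilon^*+y^{\nu-1}\varepsilon\theta+\phi\eta-\phi^2\varepsilon,\qquad\Xi=\partial_Y+\delta'-\pi\varepsilon'\theta.$$
The operator $\Xi$ changes neither $m$, nor $j$, nor the power of $\varepsilon$.

Each of $y$, $y^{\nu-1}$ and $\eta$ acts on the outer or middle terms of a piece by $\rho$ if the corresponding exponent of $y$ overflows, and by $1$ otherwise. When exactly one of the two exponents overflows, the resulting map is $\xi=\kappa\otimes\eta'$.

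*(b) First cancellation.* For $0<j<\nu$ and $j\ne\nu-\sigma$, the map $y\varepsilon^*:V_m^{j-1}\varepsilon\tau^{(e)}\to V_m^j\tau^{(e)}$ is the identity. No other term of $D$ removes $\varepsilon$, so we can cancel all these pairs at once. The surviving pieces form the strands
$$S_{m,2e}=V_m^0\tau^{(e)},\qquad S_{m,2e+1}=V_m^{\nu-1}\varepsilon\tau^{(e)},$$
and, when $0<\sigma<\nu$,
$$Q_{m,2e+1}=V_m^{\nu-\sigma}\tau^{(e)},\qquad Q_{m,2e+2}=V_m^{\nu-\sigma-1}\varepsilon\tau^{(e)}.$$

A correction can only start from a surviving piece without $\varepsilon$ which $\phi\eta$ sends into a cancelled piece. These are $V_m^0\tau^{(e)}$ for $m$ odd and $r\le\nu-2$, and $V_m^{\nu-r}\tau^{(e)}$ for $m$ even and $r\ge1$. In both cases no exponent overflows along the path, and the correction is
$$-(\phi\eta)(\varepsilon y^{-1})(\phi\eta)=\phi^2\varepsilon.$$
Its only effect is to remove the term $-\phi^2\varepsilon$ on these pieces.

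Within a strand we have $\Xi$ and the arrows from index $t$ to index $t-1$, given by $y\varepsilon^*+y^{\nu-1}\varepsilon\theta$. If $0<\sigma<\nu$, the pieces $S_{m,t}$ and $Q_{m,t}$ have carry $\bar t$, and all these arrows are $\xi$. If $\sigma$ is $0$ or $\nu$, all the $S_{m,t}$ have carry $\bar m$. Then $S_{m,2e+2}\to S_{m,2e+1}$ is the identity and $S_{m,2e+1}\to S_{m,2e}$ is $\rho$.

*(c) Non-extreme digit.* Suppose $0<r<\nu-1$. The only arrows between different strands are
$$\phi:S_{m,t}\to S_{m-1,t}\quad(m\text{ even}),\qquad\phi:Q_{m,t}\to Q_{m-1,t}\quad(m\text{ odd}).$$
The complex splits into these pairs of strands. In the pair of index $m$, the pieces of index $t\ge\bar m$ form the cone of $\phi_m$, tensored with $E^{\bar t}\otimes M'^{\,\bar t}\otimes_{U'}\bar F'$. The remaining terms of the differential are $\xi$ and $-\pi\varepsilon'\theta$. These are $\phi'\eta'$ and $-\phi'^2\varepsilon'$ for the tower $\mathcal R_{i,m}Y$, so the pair is $T'(\mathcal R_{i,m}Y)$.

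*(d) Extreme digit.* Now the admissible $m$ are those with $\sigma\in\{0,\nu\}$. For such $m$ put
$$G_t=Q_{m+1,t},\quad W_t=S_{m-1,t}\quad\text{if }r=0,$$
$$G_t=S_{m+1,t-2},\quad W_t=Q_{m-1,t}\quad\text{if }r=\nu-1.$$
In both cases $G_t$ is defined for $t>\bar m$ and $W_t$ for $t\ge\bar m$. Writing $t=2e+\bar m$, the only arrows between different strands are
$$G_{t+1}\xrightarrow{\phi\xi}S_{m,2e}\xrightarrow{\phi}W_t,\qquad G_{t+2}\xrightarrow{\phi}S_{m,2e+1}\xrightarrow{\phi\xi}W_{t+1},\qquad G_{t+1}\xrightarrow{-\phi^2\varepsilon}W_{t+1}.$$
So the complex splits into groups of three strands, one for each admissible $m$.

Cancel $S_{m,2e+2}$ against $S_{m,2e+1}$ for all $e\ge0$. The correction has two parts. The first is $\varepsilon^*\theta^{-1}\phi^2:G_{t+2}\to W_{t+2}$, where $\theta^{-1}$ raises $e$ by one. The second comes from $\Xi:S_{m,2}\to S_{m,0}$ and is $\pi\varepsilon'\varepsilon^*\phi:G_{\bar m+2}\to S_{m,0}$.

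We are left with $S_{m,0}\oplus W_{\bar m}$, which is the cone of $\phi_m$, and with the $G_t\oplus W_t$ for $t>\bar m$, which are cones of $\phi_m\phi_{m+1}$. Consecutive cones are joined by $\xi$, except that $G_{\bar m+1}\to S_{m,0}$ is $\phi\xi$. These maps constitute $\phi'\eta'$ for the tower $\mathcal R_{i,m}Y$. The terms in $\varepsilon'$, including the second correction, constitute $-\phi'^2\varepsilon'$.

We have again obtained $T'(\mathcal R_{i,m}Y)$. In (c) and (d) the pieces form a ladder with anticommuting squares, so multiplying them by suitable signs gives the standard signs of the mapping cones.

*(e) Shifts.* Put $h=\lfloor m/2\rfloor$. The copy of $Y_{m-1}$ at the bottom of the new tower is $S_{m-1,0}$ if $m$ is even, and $Q_{m-1,1}$ if $m$ is odd. It is shifted by $m-1$ in degree and by $(h+\bar m(\nu-r))\ell_i$ in weight. In $T'(\mathcal R_{i,m}Y)$ it is shifted by $\bar m$ and by $\bar m\nu\ell_i$. The differences are $2h-1$ and $(h-\bar mr)\ell_i$. ∎

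## 5. Proof of Theorem 1

**5.1. Proof of the Theorem.—** Put $w=n+1$. By Lemma 1.3, the diagram (0.3) is obtained by applying $\{-,X\}$ to the complex of triples
$$P_{w-p}\xrightarrow{\ y_0^p\ }P_w\xrightarrow{\ y_0^{L-p}\ }P_{w-p+L}.\tag{5.1}$$
By Proposition 2.3, this is the sum of disks and of the part of weight $w-p$ of $T_0(Y)$, where $Y$ is the initial tower.

Apply Proposition 4.2 for $i=0,\dots,a$. We obtain further disks, and one shifted complex $T_{a+1}(Y)$ for each admissible $\mathbf m$, where $Y$ is now the tower of §3.3.

At level $a+1$ we have $U_{a+1}=\bar F_{a+1}=k$ and $y_{a+1}=0$. In weight $vL$, the three terms of $T_{a+1}(Y)$ therefore come from the indices $t\in\{2v-1,2v\}$, $\{2v,2v+1\}$ and $\{2v+1,2v+2\}$ respectively. They are the three cones of (3.1), and the middle one is zero for $v<0$. Adding the shifts of Proposition 4.2 gives the degree $\Delta$ and the condition (0.4). This accounts for part (a).

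It remains to count the disks. As a graded object, each complex above is a sum of shifted weight components of $M_0^0$, which we call *cells*. A cell has zero middle term or is one of the $J_c$. Every cancellation pairs cells of the same weight, with the same word $c$, in adjacent degrees. Disks on cells with zero middle term contribute to part (c). A disk on $J_c$ in degrees $j+1$ and $j$ contributes $\operatorname{Hom}(J_c,X_j)$, which is the diagram in part (b).

Count the cells $J_c$, with $x$ marking the degree and $z$ the weight of the middle term. By Lemma 1.3 and the equality $\Gamma=U_0\otimes\Gamma_{a+1}$, the copies of $U_0$ in $P$ have generating series
$$\frac1{1-z^L}\sum_{j\ge0}\Bigl(\frac{xz}{1-z}\Bigr)^j=\frac{1-z}{(1-z-xz)(1-z^L)}.$$
By §3.4, the cells $J_c$ of $P$ are thus counted by the first term on the right of (3.3).

Now read the list of survivors in §4.3 in terms of the middle exponent. The factors of level $i$ that survive with carry $c_i$ are $y_i^{f_i}\tau_i^{(e)}$ and $y_i^{g_i-1}\varepsilon_i\tau_i^{(e)}$, for $e\ge0$. The exception is the case $(f_i,g_i)=(0,\nu_i)$, where only $1$ survives. Their generating series is $\chi_i$, so the cells $J_c$ in the blocks are counted by $\prod_i\chi_i$.

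Each disk accounts for $(1+x)x^jz^{n+1}$ in the difference, which proves (3.3). The decomposition of (5.1) does not depend on $C$, so the isomorphism is natural. ∎

**5.2. Proof of Corollary 2.—** For $i<a$ we have $p_i=0$, and only $m_i=0$ gives a non-zero tower. The tower remains concentrated at $t=0$, where it is a shift of $\bigotimes_{i<a}E_i^0$. Up to units, the two arrows of this triple are $[p]!$ and $[L-p]!$.

At level $a$ exactly two towers are non-zero. One is given by $m_a=1$. The other is given by $m_a=0$, or by $m_a=-1$ if $p_a=\nu_a-1$. By (0.4) they contribute when $n+1\equiv0$ and $n+1\equiv p\bmod L$ respectively.

For $j>0$ the three cones in (3.1) are disks on $k$, with top degrees $j$, $j+1$, $j+2$. For $j=0$ the first is replaced by $k$ in degree $0$. Applying $\{-,X\}$ gives the stated diagram.

The only carry words are $(0,\dots,0,c_a)$. For these, (3.2) gives the stated scalars up to units, and the products in (3.3) telescope to the stated series. ∎

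**5.3. Proof of Corollary 3.—** After localizing at a prime where (H$_1$) fails, we may assume $k$ local. If $N>L$, then $d^{N-1}=0$ and ${}_1HH_0(A)=A$, which distinguishes the two algebras.

If $N=L$, then $[N-1]!\in\mathfrak m$. For $A=k$ the map (0.1) is multiplication by $[n+1]$, so
$${}_1HH_{N-1}(k)=k/[N-1]!\,k,$$
a cyclic module. On the other hand, take $p=1$ and $c=(1,\dots,1)$. Then $\lambda_c$ is $[N-1]!$ up to a unit, and setting $x=0$ in (3.3) gives $\mu_c(0,N-1)=1$. So $A/[N-1]!\,A$ is a direct summand of ${}_1HH_{N-1}(A)$ for every $A$. For $A=M_2(k)$ this summand requires four generators. ∎

**5.4. Example.** Let $N=4$, and suppose that $\pi=1+q$ is neither zero nor a unit. This covers $q=1$ in $\mathbf Z/4$, and $q=i$ in the localization of $\mathbf Z[i]$ at $1+i$. Here $a=1$, $\nu_0=\nu_1=2$ and $L=4$. Corollary 2 gives the case $p=2$; we spell out $p=1$.

Put $\widetilde X_j=X_j\oplus X_{j-1}$, with $\partial(u,u')=(\partial u-\pi u',-\partial u')$. For a complex $V$, write $H^\pi_j(V)=\operatorname{Ker}(\pi\partial)/\operatorname{Im}(\pi\partial)$ in degree $j$.

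Level $0$ produces two towers with terms $E_0^{\bar t}$. At level $1$, the complexes $K_t$ with $t>0$ are shifts of $E_0^1$ or of the cone of $\pi$ on $E_0^1$. One finds that ${}_1H_n(C)$ is the direct sum of:

- $H^\pi_{\lfloor n/2\rfloor}(X)$, if $n\equiv0$ or $3\bmod4$;
- the modules $H^\pi_{n-2v}(\widetilde X)$, for $1\le v<n/4$;
- $\{(u,u')\in\widetilde X_n:\partial u=\pi u'\}/\pi\partial\widetilde X_{n+1}$, if $n\ge1$;
- $\mu_{(1,0)}(j,n)$ copies of $\operatorname{Ker}(\pi|X_j)$ and $\mu_{(1,1)}(j,n)$ copies of $X_j/\pi X_j$, for each $j$.

In particular ${}_1HH_3(\mathbf Z[i])=\mathbf Z[i]/(1+i)$ over the base $\mathbf Z[i]$, whereas $HH_1$ vanishes. Over a ring, the words "primitive root" in Theorem 1 of [KW] must therefore be understood in the sense of (H$_1$), the hypothesis used in its proof.

**5.5. Remark.—** The object decomposed in §5.1 is the universal complex (5.1). Theorem 1 thus holds for simplicial objects in any $k$-linear abelian category. Passing to the opposite category gives the corresponding result for cosimplicial modules, and in particular for Hochschild cohomology with coefficients in a bimodule.
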